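\documentclass[aps,pra,reprint,amsfonts,amssymb,floatfix]{revtex4-2}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\edd}{\varepsilon_{\text{dd}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wt}{\langle r\rangle}

\begin{document}

\title{Long-time stability of a rotationally tuned dipolar Bose-Einstein condensate in a trap of finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rapid rotation of a tilted polarizing field tunes the dipolar interaction in a Bose-Einstein condensate, but Thomas-Fermi theory predicts that the tuned state is dynamically unstable. Simulations in harmonic traps find a lifetime that grows roughly linearly with the rotation frequency $\Omega$. We treat the full three-dimensional dipolar Gross-Pitaevskii equation in a smooth trap of finite depth, at any tilt angle for which the time-averaged interaction is positive definite. For large $\Omega$ we construct a periodic dressed state whose density agrees with that of the time-averaged ground state up to $O(\Omega^{-2})$. We prove that this state is nonlinearly stable for longer than any power of $\Omega$: for every $M$ and all sufficiently large $\Omega$, a perturbation of size $\delta$ in the energy norm stays below $C(\delta+\Omega^{-M})$ until the time $\Omega^M$. Neither $C$ nor the permitted range of $\delta$ depends on $\Omega$ or $M$, and no resonant frequencies are excluded. At the magic angle the result holds for arbitrarily strong dipoles.
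\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}
Condensates of chromium, dysprosium and erbium have made it possible to study superfluids with long-ranged, anisotropic interactions~\cite{chomaz}. Their contact interaction can be adjusted with Feshbach resonances, but the atomic dipole moment is fixed. Giovanazzi, G\"orlitz and Pfau proposed to overcome this by rotating the polarization rapidly on a cone, whose opening angle then sets the strength and sign of the time-averaged dipolar interaction~\cite{giovanazzi}. Tang \emph{et al.}\ realized the scheme and observed a much reduced lifetime~\cite{tang}.

Theory has since pointed to a dynamical instability. It was found for in-plane dipoles in Ref.~\cite{prasad19}. Prasad, Mulkerin and Martin~\cite{prasad21} then obtained the co-rotating Thomas-Fermi (TF) stationary states for any tilt angle. They showed numerically that these approach the time-averaged profile at large rotation frequency $\Omega$, but are unstable at almost all tilts, with growth rates that increase with $\Omega$. Baillie and Blakie~\cite{baillie} simulated the dipolar Gross-Pitaevskii equation (dGPE) and found that faster rotation delays the instability, roughly in proportion to $\Omega$. They called for an analysis beyond the TF approximation. All three studies assume an infinitely deep harmonic trap.

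In this article we keep the full kinetic energy and give the trap a finite depth, as every optical trap has. We prove that the tuned condensate then survives for longer than any power of $\Omega$. Section~\ref{sec:model} sets up the model. In Sec.~\ref{sec:ground} we obtain the time-averaged ground state and state the result. In Sec.~\ref{sec:dressed} we construct a modified energy whose minimizer is the counterpart of the rapidly rotating branch of Ref.~\cite{prasad21}. This energy can change appreciably only while short-wavelength excitations are present. In Sec.~\ref{sec:stab} we show that they disperse quickly enough for their total effect to be bounded, which completes the proof. The two main estimates are derived in Appendices~\ref{app:drift} and~\ref{app:escape}.

Several ingredients come from earlier work. The competition between parametric gain and escape was identified by Clark \emph{et al.}\ for modulated contact interactions~\cite{clark}. High-order averaging with a wave-number cutoff was developed by Matthies and Scheel~\cite{matthies}, following Neishtadt, for spatially analytic data; see also Ref.~\cite{castella}. For a rapidly oscillating local nonlinearity, Cazenave and Scialom~\cite{cazenave} justified averaging on bounded time intervals, and globally when the averaged solution decays. Cuccagna, Kirr and Pelinovsky~\cite{cuccagna} showed that a periodic nonlinearity can make a small ground state radiate slowly, so stability for all times should not be expected. We also draw on the ideas that the bound part of a dispersive wave is smooth~\cite{tao} and that potentials small in $L^{3/2}$ are harmless in the endpoint Strichartz norm~\cite{dancona}. To our knowledge, no earlier result gives such long-time stability of a rapidly driven condensate of arbitrary interaction strength against all small finite-energy perturbations.

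\section{\label{sec:model}Rotation of the Polarization in a Trap of Finite Depth}
In units with $\hbar=2m=1$, the dGPE in the laboratory frame is
\begin{equation}
i\partial_t\psi=-\nabla^2\psi+V\psi+\cN(\psi),\quad
\cN(\psi)=\big[W(\tau)|\psi|^2\big]\psi, \label{eq:gpe}
\end{equation}
where $\tau=\Omega t$. The operator $W(\tau)$ contains the contact and dipolar interactions. It is the Fourier multiplier
\begin{align}
W(\tau,\mathbf k)&=g\big\{1+\edd\big[3(\mathbf e(\tau)\cdot\hat{\mathbf k})^2-1\big]\big\}, \label{eq:W}\\
\mathbf e(\tau)&=(\sin\theta\cos\tau,\ \sin\theta\sin\tau,\ \cos\theta),
\end{align}
with contact coupling $g>0$, relative dipolar strength $\edd$ and tilt angle $\theta$. An overline denotes the average over $\tau$, so that~\cite{giovanazzi}
\begin{equation}
\overline W=g\big[1+\overline\varepsilon(3\hat k_z^2-1)\big],\quad
\overline\varepsilon=\edd\frac{3\cos^2\theta-1}{2}.
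\end{equation}
We write $W_1(\tau)$ for the primitive of $W-\overline W$ with zero average. Our only condition on the interaction is
\begin{equation}
-\tfrac12<\overline\varepsilon<1, \label{eq:cond}
\end{equation}
which says that $\overline W\ge g_0$ for some $g_0>0$. It holds at every tilt if $0\le\edd<1$, and for every $\edd$ at the magic angle $\arccos(1/\sqrt3)$.

The trap $V$ is real and smooth. We assume that $-\nabla^2+V$ has a lowest eigenvalue $E_0<0$ and that, for every multi-index $\alpha$,
\begin{equation}
|\partial^\alpha V(\mathbf r)|\le C_\alpha\wt^{-2},\qquad \wt=\sqrt{1+r^2}. \label{eq:trap}
\end{equation}
No symmetry is required. This covers single and crossed Gaussian beams, and traps that are exactly harmonic on an arbitrarily large ball and level off outside it.

Let $(a,b)=\mathrm{Re}\int a^*b\,d^3r$. For real functionals we define the gradient $F'$ and the Poisson bracket by
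\begin{equation}
dF(u)[w]=2(F'(u),w),\qquad \{F,G\}=2(F',-iG').
\end{equation}
Equation~\eqref{eq:gpe} is then $\partial_t\psi=-iH'$, where
\begin{equation}
H(\tau,u)=\int\big(|\nabla u|^2+V|u|^2\big)d^3r+\tfrac12\big(|u|^2,W|u|^2\big).
\end{equation}
Along a solution, any functional obeys $dF/dt=\Omega\,\partial_\tau F+\{F,H\}$.

We write $\|\cdot\|_q$ for the $L^q$ norm and $H^s$ for the Sobolev spaces, with $H^\infty=\bigcap_sH^s$. Distances are measured in the energy norm, up to a global phase:
\begin{equation}
d(u,v)=\min_\alpha\|u-e^{i\alpha}v\|_{H^1}.
\end{equation}
The cutoff $\Pi_K$ is the multiplier $\zeta(\mathbf k/K)$, where $\zeta$ is smooth and radial, equals $1$ for $k\le1$ and vanishes for $k\ge2$. Constants never depend on $\Omega$, on time or on a cutoff. Those written $C$ or $c$ are also independent of the exponents $M$ and $p$ used below.

Three standard facts will be needed. First, $W$ is a combination of the identity and the Riesz transforms $\partial_i\partial_j\nabla^{-2}$, so it is bounded on $L^q$ for $1<q<\infty$. H\"older's inequality gives
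\begin{equation}
\big\|[W(a_1a_2^*)]a_3\big\|_q\le C\prod_{i=1}^3\|a_i\|_{q_i},\quad
\frac1q=\sum_i\frac1{q_i}<1, \label{eq:holder}
\end{equation}
for finite $q_i$.

Second, let $Y$ be the Lorentz space $L^{6,2}$, with dual $Y^*=L^{6/5,2}$. An operator that is bounded on every $L^q$ with $1<q<\infty$ is bounded on both spaces, and~\cite{oneil}
\begin{equation}
\begin{split}
\|h\|_6+\|\wt^{-1}h\|_2&\le C\|h\|_Y,\\
\|f\|_{Y^*}&\le C\min\big(\|f\|_{6/5},\|\wt f\|_2\big).
\end{split}\label{eq:Y}
\end{equation}
Put $\cG f(t)=\int_0^te^{i(t-s)\nabla^2}f(s)\,ds$. The endpoint Strichartz estimate of Keel and Tao (Theorem 10.1 of Ref.~\cite{keel}) states that
\begin{equation}
\|e^{it\nabla^2}h+\cG f\|_{L^2_tY}\le C\big(\|h\|_2+\|f\|_{L^2_tY^*}\big), \label{eq:str}
\end{equation}
where $L^2_t$ refers to any interval $[0,T]$.

Third, we have the local smoothing estimate~\cite{kpv}
\begin{equation}
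\|\wt^{-1}\nabla\cG f\|_{L^2_tL^2}\le C\|\wt f\|_{L^2_tL^2}. \label{eq:smooth}
\end{equation}
Indeed, after Fourier transformation in $t$, $y$ and $z$, the operator $\partial_x\cG$ is a convolution in $x$ with a kernel of modulus at most $1/2$. Since $(1+x^2)^{-1/2}$ is square integrable, the Cauchy-Schwarz inequality gives Eq.~\eqref{eq:smooth}.

The usual Strichartz contraction argument~\cite{carles} uses only Eq.~\eqref{eq:holder} and is unaffected by the time dependence of $W$. Thus Eq.~\eqref{eq:gpe} is locally well posed in $H^1$, and a solution persists, together with any higher regularity, while its $H^1$ norm stays bounded.

\section{\label{sec:ground}The Time-Averaged Ground State}
We label the condensate by its chemical potential $\mu\in(E_0,0)$, measured from the rim of the trap, and set
\begin{equation}
F_0(u)=\overline H(u)-\mu\|u\|_2^2 .
\end{equation}
By Eq.~\eqref{eq:cond},
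$F_0(u)\ge\|\nabla u\|_2^2+|\mu|\|u\|_2^2-\|V\|_2^2/(2g_0)$.
The trap term is weakly continuous on $H^1$ and the other terms are weakly lower semicontinuous. Hence $F_0$ has a minimizer $\varphi$, which we may take to be nonnegative. It is nonzero because $\mu>E_0$, and it solves
\begin{equation}
A\varphi=0,\qquad A=-\nabla^2+V+\overline W\varphi^2-\mu .
\end{equation}

Elliptic regularity gives $\varphi\in H^\infty$. The potential $V+\overline W\varphi^2$ therefore vanishes at infinity, and the essential spectrum of $A$ starts at $|\mu|$. The lowest eigenvalue of such an operator is simple, with a positive and exponentially decaying eigenfunction~\cite{reed}. This eigenfunction cannot be orthogonal to $\varphi$, so it is proportional to $\varphi$. It follows that $A\ge0$, that $A$ has a gap above zero, and that $\varphi$ is a Schwartz function. In particular $|W(\tau)\varphi^2|\le C\wt^{-3}$.

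Completing the square gives
\begin{equation}
F_0(u)-F_0(\varphi)=(u,Au)+\tfrac12\big(|u|^2-\varphi^2,\overline W[|u|^2-\varphi^2]\big).
\end{equation}
Thus $\varphi$ is the unique minimizer up to a phase, and it is the ground state of $\overline H$ at its own atom number. For $u=\varphi+w$, the part of this expression that is quadratic in $w$ is at least
\begin{equation}
(w,Aw)+2g_0\|\varphi\,\mathrm{Re}\,w\|_2^2. \label{eq:hess}
\end{equation}
Suppose that $(i\varphi,w)=0$. Then $w=s\varphi+w_\perp$ with $s$ real and $\int\varphi w_\perp=0$. The first term of Eq.~\eqref{eq:hess} is at least $c\|w_\perp\|_{H^1}^2$, and the second is nonnegative and at least $cs^2-C\|w_\perp\|_2^2$. Their sum therefore controls $\|w\|_{H^1}^2$. By continuity of the Hessian, $F_0$ is strongly convex on
\begin{equation}
\Sigma=\{v:\ (i\varphi,v)=0,\ \|v-\varphi\|_{H^1}\le r_0\}
\end{equation}
for some $r_0\in(0,1]$. Every $v$ with $d(v,\varphi)$ small enough can be moved into $\Sigma$ by a change of phase.

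We can now state the main result.

\medskip
\noindent\textbf{Theorem.} \emph{Fix $V$, $g$, $\edd$, $\theta$ and $\mu$ as above. There are constants $\delta_0,C>0$, and for each integer $M\ge1$ a frequency $\Omega_M$, with the following property. For every $\Omega\ge\Omega_M$ there is a $2\pi$-periodic family $\Phi(\tau)\in H^\infty$, depending on $\Omega$ and $M$, such that:}

(a) \emph{For all $\tau$,}
\begin{equation}
d\big(\Phi(\tau),\ \varphi\exp[-i\Omega^{-1}W_1(\tau)\varphi^2]\big)\le C\Omega^{-2}. \label{eq:a}
\end{equation}

(b) \emph{If $V$ is symmetric about the $z$ axis, then $\Phi(\tau)$ is $\Phi(0)$ rotated through the angle $\tau$.}

(c) \emph{If $\psi_0\in H^1$ and $\delta=d(\psi_0,\Phi(0))\le\delta_0$, then the solution of Eq.~\eqref{eq:gpe} with $\psi(0)=\psi_0$ exists for $0\le t\le\Omega^M$, and throughout this interval}
\begin{equation}
d\big(\psi(t),\Phi(\Omega t)\big)\le C\big(\delta+\Omega^{-M}\big). \label{eq:c}
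\end{equation}
\medskip

We call $\Phi$ the dressed state. It need not be prepared exactly. Parts (a) and (c) show that any $\psi_0$ in a fixed neighborhood of $\varphi$ satisfies
\begin{equation}
d(\psi(t),\varphi)\le C\big[d(\psi_0,\varphi)+\Omega^{-1}\big],\quad 0\le t\le\Omega^M. \label{eq:cor}
\end{equation}
The perturbation is only required to be small in energy, so it may directly populate the modes that are resonant with the drive.

\section{\label{sec:dressed}The Dressed State}
\subsection{\label{sec:energy}A Modified Energy}
By a \emph{monomial} we mean an expression built from $u$, $u^*$, $V$ and their derivatives by taking products and applying Riesz transforms. A \emph{polynomial map} is a finite sum of monomials with coefficients that are smooth and $2\pi$-periodic in $\tau$. A real functional is \emph{admissible} if it is phase invariant, vanishes at $u=0$, and has a polynomial map as its gradient. The functional $H$ is admissible. Since
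\begin{equation}
\{F,G\}'=dF'[-iG']-dG'[-iF'], \label{eq:brgrad}
\end{equation}
the admissible functionals form a Lie algebra. It is closed under $\partial_\tau$, under averaging, and under taking periodic primitives.

We now carry out Lie-series averaging with formal power series in $\Omega^{-1}$. Adjoin an element $I$ with $\{F,I\}=\partial_\tau F$, and write $\mathrm{ad}_SF=\{F,S\}$. We seek $S=\sum_{j\ge1}\Omega^{-j}S_j$ and a $\tau$-independent $Z=\sum_{j\ge0}\Omega^{-j}Z_j$ such that
\begin{equation}
e^{\mathrm{ad}_S}(\Omega I+H)=\Omega I+Z .
\end{equation}
At order $\Omega^{1-j}$ this reads $\Xi_j-\partial_\tau S_j=Z_{j-1}$, where $\Xi_j$ involves only $H$ and $S_1,\dots,S_{j-1}$. We solve it by taking $Z_{j-1}=\overline{\Xi_j}$ and letting $S_j$ be the zero-average primitive of $\Xi_j-\overline{\Xi_j}$.

Because $\{Z,\Omega I+Z\}=0$ and $e^{\mathrm{ad}_S}$ preserves brackets, the series $e^{-\mathrm{ad}_S}Z=\sum_{j\ge0}\Omega^{-j}G_j$ commutes with $\Omega I+H$. Its coefficients are admissible and satisfy
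\begin{equation}
\partial_\tau G_{j+1}+\{G_j,H\}=0,\qquad j\ge0. \label{eq:rec}
\end{equation}

The first two coefficients are explicit. From $\Xi_1=H$ we get $Z_0=\overline H$ and $S_1=\frac12(|u|^2,W_1|u|^2)$. Functionals of the density commute with each other, so
$\Xi_2=\{H,S_1\}-\frac12\{\partial_\tau S_1,S_1\}=\{\overline H,S_1\}$
and $Z_1=0$. Hence
\begin{equation}
G_0=\overline H,\qquad G_1=-\{\overline H,S_1\}=-\{F_0,S_1\}. \label{eq:G1}
\end{equation}

The $G_j$ contain more derivatives than the energy controls, so we evaluate them on $\Pi_Kv$. Appendix~\ref{app:drift} shows that each polynomial map $T$ has an exponent $\nu\ge1$ with the following property. If $u$ and $u'$ lie in a fixed ball of $H^1$ and have Fourier support in $k\le2K$, where $K\ge1$, then
\begin{align}
\|T(u)\|_{H^2}&\le C_TK^\nu, \label{eq:P0}\\
\|T(u)\|_{H^s}&\le C_{T,s}K^\nu(1+\|u\|_{H^s})^\nu,\quad s\ge2, \label{eq:P1}\\
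\|T(u)-T(u')\|_X&\le C_TK^\nu\|u-u'\|_X,\quad X=L^2,\,Y. \label{eq:P2}
\end{align}

Given $M$, let $J=3M+1$ and choose one $\nu$ that serves for $G_1',\dots,G_J'$ and $\{G_J,H\}'$. We set
\begin{equation}
K=\Omega^{1/(2\nu)},\qquad L=K^{1/2},
\end{equation}
so that $K^\nu=\Omega^{1/2}$, and define the modified energy
\begin{equation}
\cF=F_0+R,\qquad R(\tau,v)=\sum_{j=1}^J\Omega^{-j}G_j(\tau,\Pi_Kv).
\end{equation}
From now on $\Omega\ge\Omega_M$, where $\Omega_M$ may be increased finitely many times. The rate of change of $\cF$ along a solution is
\begin{equation}
D(\tau,v)=\Omega\,\partial_\tau\cF+\{\cF,H\}.
\end{equation}

\medskip
\noindent\textbf{Lemma 1.} \emph{If $v\in H^\infty$ and $\|v\|_{H^1}\le\|\varphi\|_{H^1}+1$, then}
\begin{equation}
|D(\tau,v)|\le C\|\nabla(1-\Pi_L)v\|_Y^2+\Omega^{-3M}. \label{eq:drift}
\end{equation}
\medskip

The proof is in Appendix~\ref{app:drift}. It is essential that the first term is quadratic, because Eq.~\eqref{eq:str} controls the time integral of the square of the $Y$ norm.

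\subsection{\label{sec:min}The Minimizer at Ultrarapid Rotation}
By Eq.~\eqref{eq:P2}, the Hessian of $R$ on $\Sigma$ has norm at most $C_M\Omega^{-1/2}$. Thus $\cF(\tau,\cdot)$ is strongly convex on $\Sigma$, with upper and lower bounds on its Hessian that do not depend on $M$. We define $\Phi(\tau)$ to be its unique minimizer on $\Sigma$, and $\cF_{\min}(\tau)$ to be the minimum value. Strong convexity implies that
\begin{equation}
\|v-\Phi(\tau)\|_{H^1}\le C\|\cF'(\tau,v)\|_2,\qquad v\in\Sigma\cap H^2. \label{eq:conv}
\end{equation}

To prove (a), let $v=\varphi\exp[-i\Omega^{-1}W_1\varphi^2]$. In every $H^s$ we have $v=\varphi+\Omega^{-1}w+O(\Omega^{-2})$, where $w=-iS_1'(\varphi)$. On functions that are bounded in every $H^s$, replacing $\Pi_K$ by $1$ costs $O(K^{-p})$ for any $p$. Using $F_0'(\varphi)=0$ we obtain, in $L^2$,
\begin{equation}
\cF'(v)=\Omega^{-1}\big\{dF_0'(\varphi)[w]+G_1'(\varphi)\big\}+O(\Omega^{-2}).
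\end{equation}
The expression in braces vanishes by Eqs.~\eqref{eq:brgrad} and \eqref{eq:G1}. The terms with $j\ge3$ contribute at most $C_M\Omega^{-3}$, so the constant in the remainder can be taken independent of $M$. Moving $v$ into $\Sigma$ by a phase and applying Eq.~\eqref{eq:conv} proves Eq.~\eqref{eq:a}.

In particular $\Phi$ lies in the relative interior of $\Sigma$. The direction $i\Phi$ is transverse to $\Sigma$, and $\cF$ is phase invariant, so $\cF'(\tau,\Phi(\tau))=0$. The implicit function theorem shows that $\Phi$ and $\cF_{\min}$ are differentiable in $\tau$. The Hessian bounds give, whenever $d(v,\varphi)$ is less than a fixed small constant,
\begin{equation}
c\,d(v,\Phi(\tau))^2\le\cF(\tau,v)-\cF_{\min}(\tau)\le C\,d(v,\Phi(\tau))^2. \label{eq:coer}
\end{equation}

Next we show that $\cF_{\min}$ is almost constant. The equation $\cF'=0$ reads
\begin{equation}
(-\nabla^2+|\mu|)\Phi=-V\Phi-\big[\overline W|\Phi|^2\big]\Phi-R'(\Phi).
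\end{equation}
Its right-hand side is bounded in $L^2$ by Eqs.~\eqref{eq:holder} and \eqref{eq:P0}, so $\Phi$ is bounded in $H^2$. For $s\ge2$ the space $H^s$ is an algebra, and Eq.~\eqref{eq:P1} turns a bound in $H^s$ into a bound in $H^{s+2}$. Hence
\begin{equation}
\|\Phi(\tau)\|_{H^s}\le C_{M,s}\quad\text{for all }s. \label{eq:reg}
\end{equation}
Since $H^2\subset Y$, the quantity $\|\nabla(1-\Pi_L)\Phi\|_Y$ is smaller than any power of $\Omega^{-1}$. Also $D(\tau,\Phi)=\Omega\,d\cF_{\min}/d\tau$, because $\cF'(\Phi)=0$. Lemma 1 therefore yields
\begin{equation}
\Omega\,|d\cF_{\min}/d\tau|\le2\Omega^{-3M}. \label{eq:min}
\end{equation}

To prove (b), let $\mathcal R_\beta$ rotate a function through $\beta$ about the $z$ axis. The map $F(\tau,u)\mapsto F(\tau+\beta,\mathcal R_\beta u)$ preserves brackets and commutes with $\partial_\tau$ and with averaging. In a symmetric trap it fixes $H$, and hence every $S_j$, $Z_j$ and $G_j$. It also fixes $\cF$, because $\Pi_K$ is radial. The ground state $\varphi$ is symmetric by uniqueness, so $\Sigma$ is invariant. Uniqueness of the minimizer now gives $\Phi(\tau)=\mathcal R_\tau\Phi(0)$.

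Equation~\eqref{eq:a} shows that the rotation changes only the phase at order $\Omega^{-1}$, while the density agrees with $\varphi^2$ up to $O(\Omega^{-2})$. For a symmetric parabolic density, $W_1\varphi^2$ inside the cloud is a combination of $xy$ and $yz$ in the co-rotating frame. This is the form of the quadrupolar flow found in Ref.~\cite{prasad21}.

\section{\label{sec:stab}Nonlinear Stability at Ultrarapid Rotation Frequencies}
It remains to bound the time integral of the first term in Eq.~\eqref{eq:drift}. The following estimate, proved in Appendix~\ref{app:escape}, expresses the escape of fast atoms. It holds for every $\Omega$.

\medskip
\noindent\textbf{Lemma 2.} \emph{There is $\delta_1\in(0,1]$ with the following property. Let $\psi$ be an $H^\infty$ solution of Eq.~\eqref{eq:gpe} with $d(\psi(t),\varphi)\le\delta_1$ on $[0,T]$, and let $d(\psi(0),\chi)\le\delta$ for some $\chi\in H^\infty$. Then for all $L\ge1$ and $p\ge1$,}
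\begin{equation}
\|\nabla(1-\Pi_L)\psi\|_{L^2_tY}\le C\delta+C_pL^{-p}\sqrt{1+T}. \label{eq:escape}
\end{equation}
\emph{Here $C$ is independent of $\chi$, and $C_p$ depends on $\chi$ only through a bound on $\|\chi\|_{H^{p+1}}$.}
\medskip

We now prove (c). Decrease $\delta_1$ if necessary so that Eq.~\eqref{eq:coer} holds for $d(v,\varphi)\le\delta_1$. Suppose first that $\psi_0\in H^\infty$, and let $T\le\Omega^M$ be a time up to which $d(\psi(t),\varphi)\le\delta_1$. Set
\begin{equation}
E(t)=\cF(\Omega t,\psi(t))-\cF_{\min}(\Omega t).
\end{equation}
Equation~\eqref{eq:coer} gives $E(0)\le C\delta^2$. By Lemma 1 and Eq.~\eqref{eq:min},
\begin{equation}
|dE/dt|\le C\|\nabla(1-\Pi_L)\psi\|_Y^2+3\Omega^{-3M}.
\end{equation}
We integrate this and apply Lemma 2 with $\chi=\Phi(0)$, using Eq.~\eqref{eq:reg}. For $t\le T$ the result is
\begin{equation}
E(t)\le C\delta^2+C_{M,p}L^{-2p}\Omega^M+3\Omega^{-2M}.
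\end{equation}
Since $L=\Omega^{1/(4\nu)}$, the choice $p=2\nu(3M+1)$ makes the middle term at most $\Omega^{-2M}$ for large $\Omega$. The lower bound in Eq.~\eqref{eq:coer} then proves Eq.~\eqref{eq:c} on $[0,T]$.

Together with (a), this gives $d(\psi(t),\varphi)\le C(\delta_0+\Omega^{-1})$ on $[0,T]$. We choose $\delta_0$ and $\Omega_M$ so that this is at most $\delta_1/2$. By continuity, the solution can neither reach the distance $\delta_1$ nor blow up before $t=\Omega^M$. Finally, a general $\psi_0\in H^1$ is a limit of $H^\infty$ data whose solutions are uniformly bounded in $H^1$ on $[0,\Omega^M]$. After halving $\delta_0$, continuous dependence extends Eq.~\eqref{eq:c} to this limit. The proof of the Theorem is complete.

\medskip
The Theorem is compatible with the instability found in Ref.~\cite{prasad21}, because the TF approximation takes the atom number to infinity before $\Omega$. Our proof does not give a useful value of $\Omega_M$, so we close this section with two physical estimates in dimensional units. They are heuristic and play no part in the proof.

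For a wave vector at polar angle $\vartheta$, Eq.~\eqref{eq:W} oscillates at the frequencies $\Omega$ and $2\Omega$ with amplitudes
\begin{equation}
\begin{split}
U_1&=\tfrac32g\edd\sin2\theta\,\sin2\vartheta,\\
U_2&=\tfrac32g\edd\sin^2\theta\,\sin^2\vartheta .
\end{split}
\end{equation}
When $\hbar\Omega$ is much larger than the trap depth, the $j$th harmonic creates counterpropagating atoms of speed $v_j=\sqrt{j\hbar\Omega/m}$. At density $n$ their amplitudes are coupled at the rate $n|U_j|/2\hbar$. The pair of waves sustains itself without any input only if
\begin{equation}
\int\frac{n|U_j|}{2\hbar v_j}\,ds\ge\frac\pi2
\end{equation}
along some chord of the cloud, which is a form of the gain-versus-escape criterion of Ref.~\cite{clark}. The left-hand side decreases as $\Omega^{-1/2}$. For a spherical TF cloud at the magic angle, with peak density $n_0$ and central trap frequency $\omega$, the criterion fails above
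\begin{equation}
\Omega_{\text c}\approx\frac{64}{9\pi^2}\,\edd^2\Big(\frac{gn_0}{\hbar\omega}\Big)^3\omega .
\end{equation}
This diverges in the TF limit. For the example of Ref.~\cite{prasad21}, where $\edd=0.75$ and $gn_0\approx11.8\,\hbar\omega$, it is about $7\times10^2\,\omega$.

Pairs are also emitted spontaneously, a process that the dGPE omits. The golden rule with the same amplitudes gives $\dot n=-\beta n^2$, where
\begin{equation}
\beta\approx\frac{12\pi}{5}a_{\text{dd}}^2\sqrt{\frac{\hbar\Omega}{m}}\,\big(\sin^22\theta+\sqrt2\sin^4\theta\big)
\end{equation}
and $a_{\text{dd}}=mg\edd/4\pi\hbar^2$. For $N$ atoms at fixed $Ng$, $\edd$ and $\Omega$, the rate $\beta n$ is of order $1/N$, so it disappears in the mean-field limit. For dysprosium, however, $\beta$ is of order $10^{-12}\,\mathrm{cm^3/s}$ at $\Omega=2\pi\times1$~kHz. In dense samples this loss would limit the lifetime even when the collective instability is absent.

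\section{\label{sec:concl}Conclusion}
We have shown that, within the full dGPE, a rotationally tuned condensate in a trap of finite depth is stable for longer than any power of the rotation frequency. During this time a small finite-energy perturbation grows by at most a fixed factor, up to an error $O(\Omega^{-M})$. The agreement with the time-averaged theory, observed numerically in Ref.~\cite{prasad21}, holds for the dressed density with an error $O(\Omega^{-2})$. The turbulent decay anticipated there does not take place on these time scales.

The result needs neither weak interactions nor a symmetric trap. It restricts only the averaged interaction, so it also excludes collapse on these time scales when $\edd>1$, provided that Eq.~\eqref{eq:cond} holds. The proofs of (a) and (c) apply without change to any smooth periodic motion of the polarization for which $\overline W\ge g_0>0$. They do not cover an infinitely deep harmonic trap, where fast atoms return to the condensate, or corrections beyond the mean field. A rigorous value for the threshold frequency remains to be found.

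\appendix
\section{\label{app:drift}Drift of the Modified Energy}
We first prove the bounds on a polynomial map $T$, for which it suffices to treat one monomial. Riesz transforms are bounded on $H^s$, which is an algebra for $s\ge2$. Moreover $V\in H^\infty$, and each derivative of $u$ costs a factor $CK$. This gives Eq.~\eqref{eq:P1}, with $\nu$ independent of $s$. Since $\|u\|_{H^2}\le CK$, it also gives Eq.~\eqref{eq:P0} after enlarging $\nu$.

For Eq.~\eqref{eq:P2}, change one factor at a time from $u$ to $u'$. Each resulting term is obtained from a derivative of $u-u'$, or its conjugate, by Riesz transforms and by multiplications with other monomials. The derivatives cost powers of $K$, the Riesz transforms are bounded on $L^2$ and $Y$, and the other monomials are bounded in $H^2\subset L^\infty$ by powers of $K$.

Let $V_L=\Pi_LV$. The kernel of $\Pi_L$ is a Schwartz function whose moments of positive order vanish, so Taylor's formula and Eq.~\eqref{eq:trap} give
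\begin{equation}
|\partial^\alpha(V-V_L)|\le C_{\alpha,p}L^{-p}\wt^{-2}. \label{eq:Vtail}
\end{equation}
Suppose that $l$ is bounded in $H^1$ and has Fourier support in $k\le2L$, where $L=K^{1/2}$. Replacing $V$ by $V_L$ changes $T(l)$ by $O(K^{-p})$ in $L^2$, for every $p$. After this replacement the Fourier support lies in $k\le C_TL<K/4$, for large $K$. Hence
\begin{equation}
\|(1-\Pi_{K/4})T(l)\|_2\le C_{T,p}K^{-p}. \label{eq:P3}
\end{equation}

We turn to Lemma 1. Put
\begin{equation}
l=\Pi_Lv,\quad h=v-l,\quad u=\Pi_Kv=l+\Pi_Kh,
\end{equation}
and $y=\|\nabla h\|_Y$. The Fourier support of $h$ lies in $k\ge L$, so Eq.~\eqref{eq:bern} below and the Sobolev embedding $W^{1,6}\subset L^\infty$ give
\begin{equation}
\|h\|_Y+\|h\|_6+\|\nabla h\|_6+\|h\|_\infty\le Cy. \label{eq:hbound}
\end{equation}
The same bound holds for $\Pi_Kh$.

Let $B=\{\overline H,H\}$ and $f=\Pi_KH'(v)-H'(u)$. The atom number commutes with $H$, and Eq.~\eqref{eq:rec} makes the sum over $j$ telescope. We obtain the exact identity
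\begin{align}
D={}&B(v)-B(u)+\Omega^{-J}\{G_J,H\}(u)\nonumber\\
&+2\sum_{j=1}^J\Omega^{-j}\big(G_j'(u),-if\big). \label{eq:D}
\end{align}
An admissible functional vanishes at $0$, so Eq.~\eqref{eq:P0} for its gradient bounds the term containing $\{G_J,H\}$ by $C_M\Omega^{-3M-1/2}$.

\emph{The difference $B(v)-B(u)$.} An integration by parts gives
\begin{equation}
B(v)=-2\int\big[(W-\overline W)\nabla|v|^2\big]\cdot\mathrm{Im}(v^*\nabla v)\,d^3r .
\end{equation}
Expand $B(l+h)$ and $B(l+\Pi_Kh)$. The terms without $h$ cancel. The terms linear in $h$ combine into integrals of $(1-\Pi_K)h$ against three factors $l$. These vanish, because the four wave vectors cannot sum to zero when $6L<K$.

Every other term has the form $\int[(W-\overline W)(a_1\nabla a_2)]\cdot a_3\nabla a_4$, in which two factors obey Eq.~\eqref{eq:hbound} and the other two are bounded in $H^1$. If the first two lie in different pairs, we bound both pairs in $L^2$, using $\|a\|_\infty\|\nabla b\|_2$ or $\|a\|_3\|\nabla b\|_6$. If they lie in the same pair, we bound that pair in $L^3$ and the other in $L^{3/2}$. In either case the term is $O(y^2)$, so
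\begin{equation}
|B(v)-B(u)|\le Cy^2. \label{eq:Bdiff}
\end{equation}

\emph{The sum in Eq.~\eqref{eq:D}.} The kinetic energy cancels in $f$, leaving
\begin{equation}
f=\Pi_K[Vv+\cN(v)]-Vu-\cN(u).
\end{equation}
Replace $V$ by $V_L$ and expand in $h$. The terms without $h$ again cancel. With $\mathcal Lw=V_Lw+d\cN(l)[w]$, the linear part is
\begin{equation}
f_1=\mathcal L(1-\Pi_K)h-(1-\Pi_K)\mathcal Lh .
\end{equation}
The map $\mathcal L$ changes the length of a wave vector by at most $4L$, so $f_1$ has Fourier support in $k\ge K/2$. Equations~\eqref{eq:holder} and \eqref{eq:Y} give
\begin{equation}
\|f_1\|_{Y^*}\le Cy,\qquad \|f_1\|_2\le C,
\end{equation}
where we used the exponents $(6,3,3)$ and $(6,6,6)$, respectively.

Each term of the remainder $f_2=f-f_1$ contains either $V-V_L$ or at least two factors involving $h$. The exponents $(6,6,6)$ and Eq.~\eqref{eq:Vtail} give $\|f_2\|_2\le Cy^2+C_pK^{-p}$. We now write
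\begin{align}
(G_j'(u),-if)={}&(G_j'(u)-G_j'(l),-if_1)\nonumber\\
&+(G_j'(l),-if_1)+(G_j'(u),-if_2).
\end{align}
The three terms are estimated by Eq.~\eqref{eq:P2} with $X=Y$, by Eq.~\eqref{eq:P3}, and by Eq.~\eqref{eq:P0}, respectively. The sum in Eq.~\eqref{eq:D} is therefore at most $C_M\Omega^{-1/2}y^2+C_{M,p}K^{-p}$. Taking $p$ and then $\Omega$ large, and adding Eq.~\eqref{eq:Bdiff}, proves Lemma 1.

\section{\label{app:escape}Escape of Short-Wavelength Excitations}
We prove Lemma 2 by a recursion in the wave number $\kappa$. It requires cutoffs with a narrow edge, which we take to be cubic. Let the symbol of $P_\kappa$ be the indicator function of $[-\kappa-\frac12,\kappa+\frac12]^3$, convolved with a fixed smooth probability density supported in $[-\frac12,\frac12]^3$. It equals $1$ for $|\mathbf k|_\infty\le\kappa$ and $0$ for $|\mathbf k|_\infty\ge\kappa+1$. Put $Q_\kappa=1-P_\kappa$ and $h_\kappa=Q_\kappa\psi$.

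The operator $P_\kappa$ is an average of sharp projections onto cubes. By M.~Riesz's theorem it is bounded on $L^q$, $1<q<\infty$, uniformly in $\kappa$. Commuting with $\mathbf r$ and using duality shows that a multiplier whose symbol and its gradient are bounded by $b$ has norm at most $Cb$ for the weighted norms $\|\wt^{\pm1}\cdot\|_2$. This applies to $Q_\kappa$. Applying it, and Mikhlin's theorem, to the symbols $k_jk^{-2}[1-\zeta(2\mathbf k/\kappa)]$ gives
\begin{equation}
\|h\|\le C\kappa^{-1}\|\nabla h\| \label{eq:bern}
\end{equation}
for any $h$ with Fourier support in $k\ge\kappa\ge1$. Here the norm may be that of $L^q$, that of $Y$, or $\|\wt^{-1}\cdot\|_2$.

Since $\psi$ is bounded in $H^1$, Eq.~\eqref{eq:holder} with exponents $(2,6,6)$ and Eq.~\eqref{eq:Y} show that $\nabla[V\psi+\cN(\psi)]$ is bounded in $Y^*$. Equation~\eqref{eq:str} then gives the crude bound
\begin{equation}
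\|\nabla\psi\|_{L^2_tY}\le C\sqrt{1+T}. \label{eq:crude}
\end{equation}

\emph{Splitting the source.} Let $\kappa$ be large, $\sigma=\sqrt\kappa$ and $\kappa'=\kappa-3\sigma$. We claim that at each time
\begin{equation}
Q_\kappa\nabla[V\psi+\cN(\psi)]=Q_\kappa(f_{\text{loc}}+f_{\text{sm}}),
\end{equation}
with a localized part and a small part that satisfy
\begin{align}
\|\wt f_{\text{loc}}\|_2\le{}&C\|\wt^{-1}\nabla h_{\kappa'}\|_2, \label{eq:loc}\\
\|f_{\text{sm}}\|_{Y^*}\le{}&C(\delta_1+\kappa^{-1/4})\|\nabla h_{\kappa'}\|_Y\nonumber\\
&+C\kappa^{-1/4}\|\nabla h_{\kappa/4}\|_Y+C_p\kappa^{-p}. \label{eq:sm}
\end{align}

For the trap, the Fourier supports give $Q_\kappa(V_\sigma P_{\kappa'}\psi)=0$. The term $\nabla[(V-V_\sigma)P_{\kappa'}\psi]$ is $O(\kappa^{-p})$ in $Y^*$ by Eq.~\eqref{eq:Vtail}. The remaining term $\nabla(Vh_{\kappa'})$ obeys Eq.~\eqref{eq:loc}, by Eqs.~\eqref{eq:trap} and \eqref{eq:bern}.

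For the interaction, let $l=P_\sigma\psi$ and expand $\cN(l+h_\sigma)$. Sobolev's inequality gives $\|h_\sigma\|_3\le C\sigma^{-1/2}=C\kappa^{-1/4}$. We sort the terms by the number of factors $l$, and use Eq.~\eqref{eq:holder} with exponents $(6,3,3)$.

(i) The term $\cN(l)$ is annihilated by $Q_\kappa$.

(ii) The terms with exactly two factors $l$ form $d\cN(l)[h_\sigma]$. Under $Q_\kappa$ we may replace $h_\sigma$ by $h_{\kappa'}$, because $\kappa'+1+2(\sigma+1)\le\kappa$. If the gradient falls on $l$, then $\|\nabla l\|_3\le C\sigma$ and Eq.~\eqref{eq:bern} bound the term in $L^{6/5}$ by $C\kappa^{-1/2}\|\nabla h_{\kappa'}\|_6$.

What remains is $d\cN(l)[\nabla h_{\kappa'}]$. Choose a measurable phase $\alpha(t)$ such that $\|\psi-e^{i\alpha}\varphi\|_{H^1}\le\delta_1$. Then $\|l-e^{i\alpha}\varphi\|_3\le C(\delta_1+\kappa^{-1/4})$, so replacing $l$ by $e^{i\alpha}\varphi$ produces an error allowed by Eq.~\eqref{eq:sm}. We are left with
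\begin{equation}
(W\varphi^2)\nabla h_{\kappa'}+2e^{i\alpha}\varphi\,W\big[\varphi\,\mathrm{Re}(e^{-i\alpha}\nabla h_{\kappa'})\big].
\end{equation}
This obeys Eq.~\eqref{eq:loc}, because $\wt^2W\varphi^2$ and $\wt\varphi$ are bounded and $W$ is bounded on $L^2$.

(iii) In the terms with at most one factor $l$, write $h_\sigma=w+h_{\kappa/4}$ with $w=(P_{\kappa/4}-P_\sigma)\psi$. Both pieces are $O(\kappa^{-1/4})$ in $L^3$. Terms without $h_{\kappa/4}$ are annihilated by $Q_\kappa$. In each of the others we place one factor $h_{\kappa/4}$ in $L^6$, choosing the differentiated factor if it is of this type. The other two factors are placed in $L^3$, and at least one of them is $O(\kappa^{-1/4})$. A gradient on $l$ or $w$ costs at most $C\kappa$, which Eq.~\eqref{eq:bern} recovers from $h_{\kappa/4}$. These terms are thus bounded in $L^{6/5}$ by $C\kappa^{-1/4}\|\nabla h_{\kappa/4}\|_6$, and the claim follows.

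\emph{The recursion.} Define
\begin{equation}
a(\kappa)=\|\nabla h_\kappa\|_{L^2_tY},\quad
b(\kappa)=\|\wt^{-1}\nabla h_\kappa\|_{L^2_tL^2}.
\end{equation}
Duhamel's formula reads
\begin{equation}
\nabla h_\kappa=e^{it\nabla^2}\nabla h_\kappa(0)-i\cG Q_\kappa(f_{\text{loc}}+f_{\text{sm}}),
\end{equation}
and the hypothesis on $\psi(0)$ gives $\|\nabla h_\kappa(0)\|_2\le\delta+C_p\kappa^{-p}$. We estimate the contribution of $f_{\text{loc}}$ to $b$ by Eqs.~\eqref{eq:bern} and \eqref{eq:smooth}. This gains a factor $\kappa^{-1}$, which reflects the short time that a fast atom spends in the trap. For all other contributions we use Eqs.~\eqref{eq:str} and \eqref{eq:Y}. With a constant $C_0$ that is independent of $\delta_1\le1$, we find
\begin{align}
a(\kappa)&\le C_0\,[\,b(\kappa')+s(\kappa)\,],\\
b(\kappa)&\le C_0\,[\,\kappa^{-1}b(\kappa')+s(\kappa)\,],
\end{align}
where
\begin{align}
s(\kappa)={}&\delta+(\delta_1+\kappa^{-1/4})a(\kappa')+\kappa^{-1/4}a(\kappa/4)\nonumber\\
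&+C_p\kappa^{-p}\sqrt{1+T}.
\end{align}

Set $X=a+8C_0b$ and $C_*=C_0(1+8C_0)$, and fix $\delta_1\le1/(8C_*)$. For all sufficiently large $\kappa$ we then have
\begin{align}
X(\kappa)\le{}&\tfrac14X(\kappa')+C_*\kappa^{-1/4}X(\kappa/4)\nonumber\\
&+C_*\delta+C_p\kappa^{-p}\sqrt{1+T}. \label{eq:recX}
\end{align}
Given $p$, choose $\kappa_p$ so large that Eq.~\eqref{eq:recX} holds for $\kappa\ge\kappa_p$, together with
\begin{equation}
\tfrac14(\kappa/\kappa')^p+4^pC_*\kappa^{-1/4}\le\tfrac12. \label{eq:kp}
\end{equation}
This is possible because $\kappa'/\kappa\to1$.

By Eq.~\eqref{eq:crude}, there is a constant $A_p\ge2C_p$ such that
\begin{equation}
X(\kappa)\le2C_*\delta+A_p\kappa^{-p}\sqrt{1+T} \label{eq:Xfinal}
\end{equation}
for $1\le\kappa\le\kappa_p$. For larger $\kappa$, both $\kappa'$ and $\kappa/4$ lie in $[1,\kappa-1]$. Equations~\eqref{eq:recX} and \eqref{eq:kp} therefore extend Eq.~\eqref{eq:Xfinal} to all $\kappa$, by induction over unit intervals.

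Finally, $1-\Pi_L=(1-\Pi_L)Q_{L/2}$ for $L\ge14$, so Eq.~\eqref{eq:Xfinal} implies Eq.~\eqref{eq:escape} for these $L$. Smaller $L$ are covered by Eq.~\eqref{eq:crude}. This proves Lemma 2.

\end{document}
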